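\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\meas}{meas}

\begin{document}
\title[A linear threshold for higher correlations modulo one]{A linear threshold for the higher correlations of $n^\alpha$ and $e^{\alpha a_n}$ modulo one}
\author{Claude}
\date{Autonomous unpublished manuscript}

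\begin{abstract}
Aistleitner, Baker, Technau and Yesha showed that $(e^{\alpha a_n})_{n\ge1}$ mod $1$ has Poissonian correlations of all orders for almost every $\alpha>0$, provided that the $a_n$ are polynomially spaced and $a_n/\log n\to\infty$. We extend their theorem to sequences of polynomial growth: if only $a_n\gg\log n$, then the $k$-point correlation is Poissonian for almost every $\alpha$ beyond an explicit threshold which is linear in $k$. For $(n^\alpha)_{n\ge1}$ and $k\ge3$ our threshold is $4k-5$, in place of the threshold $4k^2-4k-1$ of Technau and Yesha. The proof combines a stopping argument with non-divergence estimates for lattices.
\end{abstract}
\maketitle

\section{Introduction}

A sequence is uniformly distributed modulo one if its fractional parts visit every fixed interval with the expected frequency. Classical examples are $(n^\alpha)_{n\ge1}$ for non-integral $\alpha>0$ and, by a theorem of Koksma \cite{Ko}, $(\alpha^n)_{n\ge1}$ for almost every $\alpha>1$. It is much harder to decide whether the first $N$ terms of such a sequence look random on the scale $1/N$.

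Let $\vartheta=(\vartheta_n)_{n\ge1}$ be a real sequence, let $k\ge2$, and let $\mathcal B_k$ be the set of $k$-tuples of distinct integers in $[1,N]$. For $f\in C_c^\infty(\R^{k-1})$ put
\[
R_k(f,\vartheta,N)=\frac1N\sum_{\bn\in\mathcal B_k}\sum_{\mathbf m\in\Z^{k-1}}
f\bigl(N(\vartheta_{n_1}-\vartheta_{n_2}-m_1),\dots,N(\vartheta_{n_{k-1}}-\vartheta_{n_k}-m_{k-1})\bigr).
\]
The \emph{$k$-point correlation is Poissonian} if $R_k(f,\vartheta,N)\to\int f$ for all such $f$. We also write $G(x,\vartheta,N)$ for the proportion of the gaps between neighbours among $\vartheta_1,\dots,\vartheta_N$ mod $1$ which are at most $x/N$. For independent uniform points it tends to $1-e^{-x}$.

Aistleitner, Baker, Technau and Yesha \cite{ABTY} proved that all correlations of $(e^{\alpha a_n})_{n\ge1}$ are Poissonian for almost every $\alpha>0$ if $a_n/\log n\to\infty$ and $a_{n+1}-a_n\ge n^{-C}$ for large $n$. This covers geometric progressions, but no sequence of polynomial growth. In the borderline case $a_n=\log n$, Technau and Yesha \cite{TY} proved that the $k$-point correlation of $(n^\alpha)_{n\ge1}$ is Poissonian for almost every $\alpha>4k^2-4k-1$. For $k=2$, Shubin \cite{Sh} recently enlarged their range $(7,\infty)$ to $(0,3/5)\cup(3,\infty)$. He remarked that some improvement should also be possible for $k\ge3$, where as far as we know the quadratic threshold has remained the record. We replace it by a linear one.

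\begin{thm}\label{thm:powers}
Let $k\ge3$ and $\beta\ne0$. For almost every $\alpha>4k-5$, the correlations of $(\beta n^\alpha)_{n\ge1}$ of the orders $2,\dots,k$ are Poissonian.
\end{thm}

For $k=3,4,5$ the thresholds drop from $23,47,79$ to $7,11,15$. At $k=2$ the expression $4k-5$ equals Shubin's threshold. As in \cite{TY}, one obtains information about the gaps.

\begin{cor}\label{cor:gaps}
Let $k\ge3$, $\beta\neq0$ and $\vartheta_n=\beta n^\alpha$. For almost every $\alpha>4k-5$ and all $x>0$,
\[
\limsup_{N\to\infty}\bigl|G(x,\vartheta,N)-(1-e^{-x})\bigr|\le\frac{x^{k-1}}{(k-1)!}.
\]
\end{cor}

Theorem \ref{thm:powers} is a special case of our main result.

\begin{thm}\label{thm:main}
Let $k\ge2$, $\beta\ne0$, $\lambda>0$ and $C\ge1$. Let $(a_n)_{n\ge1}$ be a real sequence with
\begin{equation}\label{eq:growth}
\liminf_{n\to\infty}\frac{a_n}{\log n}\ge\lambda
\end{equation}
and, for all large $n$,
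\begin{equation}\label{eq:spacing}
a_{n+1}-a_n\gg n^{-C}.
\end{equation}
\begin{enumerate}
\item[(i)] The $k$-point correlation of $(\beta e^{\alpha a_n})_{n\ge1}$ is Poissonian for almost every $\alpha>8(C+1)k/\lambda$.
\item[(ii)] If $a_n\sim\lambda\log n$ and \eqref{eq:spacing} holds for every $C>1$, then it is Poissonian for almost every $\alpha>\max(7,4k-5)/\lambda$.
\end{enumerate}
\end{thm}

Letting $\lambda\to\infty$ in (i) recovers the main theorem of \cite{ABTY}. Part (ii) with $a_n=\log n$ gives Theorem \ref{thm:powers}. It also shows that $n$ may be replaced there by the $n$-th prime, or by any strictly increasing integer sequence of size $n^{1+o(1)}$.

For fixed $k$, a threshold of order $C/\lambda$ is unavoidable when $C$ is large. Indeed, take $a_{2j}=\lambda\log(2j)$ and $a_{2j+1}=a_{2j}+j^{-C}$. For $0<\alpha<(C-1)/\lambda$ the terms with indices $2j$ and $2j+1$ differ by $o(1/j)$, so the pair correlation is not Poissonian.

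For $(n^\alpha)_{n\ge1}$ one expects all correlations to be Poissonian for almost every $\alpha>0$. We do not prove this, and we obtain no threshold independent of $k$. Convergence in mean does have a linear barrier. If $d$ is a positive integer and $|\alpha-d|\le cN^{-d-1}/\log N$, then all $N$ points lie within $O(c/N)$ of an integer. Hence for $f\ge0$ with $f(0)>0$, the mean of $R_k$ over a neighbourhood of $d$ diverges once $k>d+2$.

Among related results, Rudnick and Sarnak \cite{RS} treated the pair correlation of almost all dilates of $n^d$, and Rudnick and Zaharescu \cite{RZ} all correlations of almost all dilates of lacunary integer sequences. Lutsko, Rome and Technau \cite{LRT} obtained the $k$-point correlation of almost all dilates of $n^d$ for $d>(2k)^{4k}$. For $\beta n^\alpha$ with $\alpha$ small in terms of $k$ there are deterministic results, see for example \cite{LT}. The result of \cite{ABTY} on geometric progressions was extended to self-similar measures in \cite{ACWW}.

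\section{Outline of the argument}

From now on $\vartheta_n=\beta e^{\alpha a_n}$, and we write $R_k(f,\alpha,N)$ for the correlation sum. We call the two parts of Theorem \ref{thm:main} case (i) and case (ii). Let $\J=[A,A+1]$, where $A$ exceeds the relevant threshold, and let $\J_0$ be a compact interval in the interior of $\J$. It suffices to treat almost every $\alpha\in\J_0$. Fix $\omega<\lambda A$ with
\begin{equation}\label{eq:omega}
\omega>8(C+1)k\quad\text{in case (i)},\qquad \omega>\max(7,4k-5)\quad\text{in case (ii)}.
\end{equation}

The sum $R_k$ is an average, over windows of length about $1/N$ on the circle, of a weighted count of $k$-tuples in the window. Its variance involves two windows and leads to oscillatory integrals with phases
\begin{equation}\label{eq:phase}
\phi_\bu(\alpha)=\beta\sum_i u_ie^{\alpha a_{n_i}}.
\end{equation}
There are about $N^{2k-2}$ vectors $\bu$ for each $2k$-tuple $\bn$. For $n^\alpha$, a non-degenerate stationary point contributes about $N^{-(1+\alpha)/2}$, which suggests the threshold $4k-5$. In \cite{ABTY,TY} every integral is estimated as if it had the most degenerate stationary point possible, and this causes the quadratic loss.

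Quantitative non-divergence shows that few pairs $(\bn,\alpha)$ are troublesome. However, it saves only a small power of $N$, while a troublesome tuple may fall into the windows far more often than a typical one. We therefore build tuples one index at a time, and stop as soon as something goes wrong. At that moment the tuple is at most $O(N)$ times too likely to lie in the windows. In Section \ref{sec:ext} we show that this loss can be afforded. It follows that most pairs of windows contain no troublesome tuple at all, which gives a variance estimate for a truncation of $R_k$ (Section \ref{sec:var}). The truncation is removed by an almost sure bound for crowded windows (Section \ref{sec:crowded}). That bound needs a non-divergence estimate with a large saving, which we prove in Section \ref{sec:rep}.

Cutting $\J$ into short intervals on which the first derivative test applies is an idea used by Shubin \cite{Sh} for $k=2$. His counting arguments, which rest on the zeta function and exponent pairs, play no role here.

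\section{Preliminaries}

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $x_+=\max(x,0)$. Further, $\|x\|$ is the distance to the nearest integer, $|\cdot|$ the maximum norm (or the length of an interval) and $|\cdot|_2$ the Euclidean norm. The number $\eta>0$ is sufficiently small in terms of the data above, and $N$ is large. Implied constants may depend on these data, on $\eta$ and on test functions, but those in exponents $O(\eta)$ do not depend on $\eta$.

Tuples $\bn$ have at most $2k$ entries, which are distinct and, except for $\bn\in\mathcal B_k$, exceed $N^{1-\eta}$. Deleting the last entry of $\bn$ gives $\bn^-$. Put $v_n(\alpha)=a_ne^{\alpha a_n}$. For $\alpha$ within distance $o(1)$ of $\J$ and $N^{1-\eta}<n\le m$ we have
\begin{equation}\label{eq:v}
a_n\ge1,\qquad e^{\alpha a_n}\ge N^\omega,\qquad (v_n/v_m)^{(j)}\ll_j1\quad(j\ge0),
\end{equation}
and $v_n/v_m=(a_n/a_m)e^{-\alpha(a_m-a_n)}$ is non-increasing in $\alpha$.

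We say that a family of intervals has \emph{private points} if each member contains a point lying in no other member. Then no point lies in three members, so the total length is at most twice the measure of the union.

\subsection{Exponential polynomials}
Let $p(\alpha)=\sum_{i\le s}z_ie^{b_i\alpha}$ be non-zero, with real $z_i$, distinct real $b_i$, and $s\ll1$. By Rolle's theorem $p$ has fewer than $s$ real zeros. Hence sets defined by boundedly many inequalities between such functions are unions of $O(1)$ intervals.

\begin{lem}\label{lem:exp}
Let $B$ be an interval with $|B|\max_i|b_i|\ll1$, and put $\Pi_i(\alpha)=|z_i|e^{b_i\alpha}\prod_{j\ne i}|b_i-b_j|$.
\begin{enumerate}
\item[(a)] If $s\ge2$ and $t>0$, then $\meas\{\alpha\in B:|p(\alpha)|\le t\sup_B|p|\}\ll t^{1/(s-1)}|B|$.
\item[(b)] For $\alpha\in B$ we have $\Pi_i(\alpha)\ll|B|^{1-s}\sup_B|p|$.
\item[(c)] For all $\alpha$ we have $\Pi_i(\alpha)\ll(1+\max_j|b_j|)^{s-1}\max_{0\le j<s}|p^{(j)}(\alpha)|$.
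\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is the Tur\'an--Nazarov inequality \cite{Na}. For (b), apply $\prod_{j\ne i}(\tau-e^{b_j|B|/s})$ to $p$, where $\tau$ is translation by $|B|/s$, and evaluate at the left endpoint of $B$. For (c), apply $\prod_{j\ne i}(\partial_\alpha-b_j)$.
\end{proof}

\subsection{Oscillatory integrals}
Given a negative power $\ell$ of $2$, we cut $\J$ into \emph{cells} $I$ of length $\ell$. Let $I^*$ be the closed interval of length $3\ell$ concentric with $I$. Fix a smooth $\varphi\ge0$ supported in $[-1,1]$ with $\int\varphi=1$, and put $w_I=1_I*\ell^{-1}\varphi(\cdot/\ell)$. Then $w_I$ is supported in $I^*$, $\int w_I=\ell$ and $w_I^{(j)}\ll_j\ell^{-j}$. For small $\ell$ we have $\sum_Iw_I=1$ on $\J_0$.

Given an $s$-tuple $\bn$, a lattice $\Lambda\subset\Z^s$ and $1\le U\le N^2$, define
\begin{equation}\label{eq:E}
\E_\bn(I)=\frac1\ell\sum_{\substack{\bu\in\Lambda\\0<|\bu|\le U}}\Bigl|\int w_I(\alpha)e(\phi_\bu(\alpha))\dd\alpha\Bigr|.
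\end{equation}
Call a vector $\bu$ in this sum \emph{resonant at $\alpha$} if
\begin{equation}\label{eq:res}
\Bigl|\sum_iu_iv_{n_i}(\alpha)\Bigr|\le N^\eta U\ell\,v_m(\alpha),\qquad m=\max\{n_i:u_i\ne0\}.
\end{equation}
Let $\nu_\bn(\alpha)$ be the number of resonant vectors.

\begin{lem}\label{lem:nonstat}
If $\ell\asymp(UN^\omega)^{-1/2}$, then $\E_\bn(I)\ll\nu_\bn(\alpha)+N^{-2}$ for every $\alpha\in I$.
\end{lem}

\begin{proof}
Suppose that $\bu$ is not resonant at $\alpha$, and write $\phi_\bu'=\beta v_m\psi$. By \eqref{eq:v} all derivatives of $\psi$ are $O(U)$, so $|\psi|\gg N^\eta U\ell$ on $I^*$. Thus on $I^*$
\[
\phi_\bu^{(j+1)}\ll_j(a_m/\ell)^j|\phi_\bu'|,\qquad |\phi_\bu'|\gg a_mN^{\omega+\eta}U\ell\gg N^\eta a_m/\ell .
\]
Each integration by parts gains a factor $N^{-\eta}$, so the integral is smaller than any fixed power of $1/N$. Resonant vectors are estimated trivially.
\end{proof}

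\section{Metric repulsion principles}\label{sec:rep}

The repulsion principle of \cite{ABTY,TY} holds at every $\alpha$. We need stronger statements which hold at most $\alpha$. The first is a form of the Kleinbock--Margulis theorem.

\begin{lem}\label{lem:KM}
Let $B$ be an interval and $\Lambda\subset\Z^s$ a lattice. Let $\cL(\alpha)$ be a matrix of bounded size with $s$ columns, injective for all $\alpha$, whose entries are exponential polynomials with $O(1)$ terms and exponents $O(1/|B|)$. Suppose that
\[
\sup_{\alpha\in B}|\cL(\alpha)\bu_1\wedge\dots\wedge\cL(\alpha)\bu_j|\gg Y^j
\]
for all $j\geq1$ and all linearly independent $\bu_1,\dots,\bu_j\in\Lambda$. Then for $t>0$
\[
\meas\{\alpha\in B:|\cL(\alpha)\bu|\le t\text{ for some }\bu\in\Lambda\setminus\{0\}\}\ll(t/Y)^c|B|,
\]
where $c>0$ depends only on the size of the matrix and the number of terms.
\end{lem}

\begin{proof}
Identify $\Lambda$ with $\Z^m$. Theorem 5.2 of \cite{KM} concerns a map $h$ from the $3^m$-fold dilate of $B$ to $\mathrm{GL}_m(\R)$. It assumes that for each primitive sublattice $\Delta\subset\Z^m$ the covolume of $h(\alpha)\Delta$ has supremum $\gg1$ on $B$, and satisfies a bound as in Lemma \ref{lem:exp}(a), with exponent $c$, on every subinterval of the dilate. It concludes that $h(\alpha)\Z^m$ has a non-zero vector shorter than $\varepsilon$ only on a subset of $B$ of measure $O(\varepsilon^c|B|)$. Apply this with $h=Y^{-1}(\cL^{\mathsf T}\cL)^{1/2}$, where $\cL$ is restricted to the span of $\Lambda$. The squared covolumes are exponential polynomials, so Lemma \ref{lem:exp}(a) supplies the required bound.
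\end{proof}

The exponent $c$ is too small for Section \ref{sec:crowded}. The proof of the next lemma uses a height function of the kind introduced by Eskin, Margulis and Mozes \cite{EMM} and by Benoist and Quint \cite{BQ}.

\begin{lem}\label{lem:height}
Let $r\ge2$, $\Lambda=\{\bu\in\Z^{r+1}:\sum u_i=0\}$ and $g(\alpha)=(z_ie^{b_i\alpha})_{i\le r+1}$ with $|b_i|\le1$. Assume that $\sup_\J|\bx\cdot g|\ge|\bx|_2$ for all $\bx\in\R^{r+1}$. For $U\ge2$ and $Y\ge1$ put $Q_0=U^{2r-2}Y^r$ and
\[
\nu(\alpha)=\#\{\bu\in\Lambda:0<|\bu|\le U,\ |\bu\cdot g(\alpha)|\le U/Q_0\}.
\]
Then $\int_\J\min(\nu(\alpha),U)\dd\alpha\ll_{r,\eta}Q_0^\eta/Y$.
\end{lem}

\begin{proof}
Let $W$ run over the subspaces spanned by vectors of $\Lambda$. Let $d(W)\ge1$ be the covolume of $W\cap\Lambda$, and $\pi_W$ the orthogonal projection onto $W$. With respect to the quadratic form $|\bu|_2^2+Q^2(\bu\cdot g(\alpha))^2$ this covolume becomes
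\[
d_{Q,\alpha}(W)=d(W)\bigl(1+Q^2|\pi_Wg(\alpha)|_2^2\bigr)^{1/2}.
\]
With the convention $d_{Q,\alpha}(0)=1$ we have the standard inequality (see \cite[Lemma 5.6]{EMM})
\begin{equation}\label{eq:submod}
d_{Q,\alpha}(W\cap W')\,d_{Q,\alpha}(W+W')\le d_{Q,\alpha}(W)\,d_{Q,\alpha}(W').
\end{equation}
Put $c_j=j(r+1-j)/r$, and for $Q\geq1$ define
\[
h_Q(\alpha)=\max_{1\le j\le r}\ \max_{\dim W=j}\Bigl(\frac{Q^{j/r}}{d_{Q,\alpha}(W)}\Bigr)^{1/c_j},\qquad
D(Q)=\sup_{\tau>0}\tau\meas\{\alpha\in\J:h_Q(\alpha)>\tau\}.
\]
We claim that for large $K$, with an implied constant depending only on $r$,
\begin{equation}\label{eq:recursion}
D(KQ)\le\max\bigl(K^r,\ O(\log K)D(Q)\bigr).
\end{equation}

Let $\tau\ge K^r$ and consider the $\alpha$ with $\tau<h_{KQ}(\alpha)\le2\tau$. For each of them choose a maximizing $W$, and put
\[
j=\dim W,\qquad t=\min\bigl(1,\max(1/K,\,Q|\pi_Wg(\alpha)|_2)\bigr).
\]
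Then $d_{KQ,\alpha}(W)\gg Kt\,d_{Q,\alpha}(W)$. Since $K^{1-j/r}t\ge t^{j/r}$, this gives
\begin{equation}\label{eq:back}
\bigl(Q^{j/r}/d_{Q,\alpha}(W)\bigr)^{1/c_j}\gg\tau t^{1/(r+1-j)}.
\end{equation}
So the points with $t=1$ have measure $O(D(Q)/\tau)$. Sort the others into $O(\log K)$ classes according to $j$ and the dyadic size of $t$, and fix a class. To each of its points $\alpha$ attach the pair $(W,B)$, where $B$ is the component of $\{\alpha'\in\J:Q|\pi_Wg(\alpha')|_2\le1\}$ containing $\alpha$. Note that \eqref{eq:back} holds throughout $B$.

The point $\alpha$ is private for its pair. Indeed, suppose that $\alpha\in B'$ for another pair $(W',B')$ from the class. Then $W'\ne W$, say $\dim(W\cap W')=j-i$ with $i\ge1$, and
\[
d_{KQ,\alpha}(W')\ll Kd(W')\le K(KQ)^{j/r}\tau^{-c_j}.
\]
As $c_{j-i}+c_{j+i}=2c_j-2i^2/r$ and $h_{KQ}(\alpha)\le2\tau$, inequality \eqref{eq:submod} yields $\tau^{2/r}\ll K$. This is impossible for large $K$. By \eqref{eq:back}, the intervals $B$ therefore have total length $O(D(Q)\tau^{-1}t^{-1/(r+1-j)})$.

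Choosing a maximal minor, we find a basis $\bx_1,\dots,\bx_j$ of $W$ with entries in $[-1,1]$ which restricts to the standard basis on some $j$ coordinates. Then $|\pi_Wg|_2\asymp\max_i|\bx_i\cdot g|$, and each $\bx_i\cdot g$ has at most $r+2-j$ terms. Moreover $\sup_BQ|\pi_Wg|_2=1$ by the assumption on $g$. By Lemma \ref{lem:exp}(a), the points attached to $(W,B)$ have measure $O(t^{1/(r+1-j)}|B|)$. Hence each class has measure $O(D(Q)/\tau)$. Summing over the classes and over $\tau,2\tau,4\tau,\dots$ proves \eqref{eq:recursion}.

For $1\le Q\le K$ we have $D(Q)\le K$. Taking $K$ large in terms of $\eta$ and iterating, we get $D(Q_0)\ll Q_0^{\eta/2}$.

Finally suppose that $\nu(\alpha)\ge\kappa$, where $1\le\kappa\le U$. Let $W$ be the span of the vectors counted by $\nu(\alpha)$, and $j$ its dimension. These vectors have length $O(U)$ for the form with $Q=Q_0$, and they span $W$, so $\kappa\ll U^j/d_{Q_0,\alpha}(W)$. Since $j+r/j\ge3$,
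\[
h_{Q_0}(\alpha)^{r+1-j}\gg\kappa^{r/j}U^{r-2}Y^r\ge(\kappa Y)^{r+1-j}.
\]
Thus $\meas\{\nu\ge\kappa\}\ll Q_0^{\eta/2}/(\kappa Y)$, and we sum over $\kappa$.
\end{proof}

\section{Crowded windows}\label{sec:crowded}

For $L\ge1$ let $X_N(\alpha,y)=\#\{n\le N:\|\vartheta_n-y\|\le L/N\}$.

\begin{prop}\label{prop:moment}
For almost every $\alpha\in\J_0$, and all $L\ge1$ and $\varepsilon>0$,
\[
\int_0^1X_N(\alpha,y)^{k+1}\dd y\ll_{\alpha,L,\varepsilon}N^\varepsilon.
\]
\end{prop}

\begin{proof}
Put $p=\max(k,3)$. By \eqref{eq:omega}, taking $C$ close to $1$ in case (ii), we have
\begin{equation}\label{eq:omega2}
\omega/2>2p-5/2+p(C-1).
\end{equation}
Let $X(\alpha,y)$ be the number of $n\in(N,2N]$ in the window $\|\vartheta_n-y\|\le2/N$. We shall show that
\begin{equation}\label{eq:tail}
\meas\{(\alpha,y)\in\J_0\times[0,1]:X(\alpha,y)\ge M\}\ll N^{O(\eta)}M^{-p-1}\qquad(1\le M\le N^{1/p}).
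\end{equation}

This suffices. Indeed, \eqref{eq:tail} gives $\iint\min(X,N^{1/p})^{p+1}\ll N^{O(\eta)}$. It also shows that the $\alpha$ for which some window of radius $1/N$ contains at least $N^{1/p}$ of these points have measure $O(N^{-1/p+O(\eta)})$. Apply the Borel--Cantelli lemma along $N=2^i$, for a sequence of $\eta$ tending to $0$. For almost every $\alpha$, the count of $n\in(2^i,2^{i+1}]$ in windows of radius $2^{-i}$ then has $L^{p+1}$-norm $O_{\alpha,\varepsilon}(2^{i\varepsilon})$. Since $X_N-1$ is at most a sum of $O(L\log N)$ translates of such counts, the proposition follows.

\emph{Step 1: admissible tuples.} Let $H\ge1$ be one of the numbers $N^{1-i\eta}$, $i=0,1,\dots$. Take $U=pH$, $\ell\asymp(UN^\omega)^{-1/2}$ and $\Lambda=\{\bu:\sum u_i=0\}$. Call a tuple in $(N,2N]$ \emph{$H$-admissible} if it lies in an interval of length $H$ and one of the following holds:
\begin{enumerate}
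\item[(A)] $|a_{n_i}-a_{n_j}|\ge(2/A)\log N$ for all $i\ne j$;
\item[(B)] $|a_{n_i}-a_{n_j}|\le1$ and $|n_i-n_j|\ge HN^{-\eta}$ for all $i\ne j$.
\end{enumerate}
We claim that an admissible tuple of length $r+1$, where $1\le r\le p$, satisfies
\begin{equation}\label{eq:admissible}
\int_\J\min(\nu_\bn,U)\dd\alpha\ll N^{-(p-r)/p+O(\eta)}.
\end{equation}
Under (A), the leading term on the left of \eqref{eq:res} dominates, so $\nu_\bn=0$. Under (B), the $a_{n_i}$ are separated by $\gg\gamma=HN^{-C-\eta}$. If $r=1$, the left side of \eqref{eq:res} is $\gg\gamma v_m$, and again $\nu_\bn=0$ because $\omega/2>C$.

For $r\ge2$ let $n$ be the largest entry. By Lemma \ref{lem:exp}(b), a large constant multiple $g$ of $\gamma^{-r}(v_{n_i}/v_n)_i$ satisfies the hypothesis of Lemma \ref{lem:height}. Take $Y=N^{(p-r)/p}$, so that $Y^r\le N^{p-r}$. A resonant $\bu$ satisfies
\[
\frac{Q_0}{U}|\bu\cdot g|\ll Q_0\gamma^{-r}N^\eta\ell\ll H^{r-5/2}N^{p+r(C-1)-\omega/2+O(\eta)}.
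\]
This is $o(1)$ by \eqref{eq:omega2}, since $H^{r-5/2}\le N^{p-5/2}$. Lemma \ref{lem:height} now gives \eqref{eq:admissible}.

\emph{Step 2: tuples in a window.} If an $(r+1)$-tuple lies in the window, then $\|\vartheta_{n_1}-y\|\le2/N$ and $\|\vartheta_{n_i}-\vartheta_{n_1}\|\le4/H$ for $i\ge2$. Majorize each of the latter conditions by a non-negative trigonometric polynomial of degree at most $H$ with coefficients $O(1/H)$. We get
\begin{equation}\label{eq:window}
\iint w_I(\alpha)\,1[\bn\text{ lies in the window}]\dd y\dd\alpha\ll\frac{\ell}{NH^r}\bigl(1+\E_\bn(I)\bigr).
\end{equation}
Say that $\bn$ \emph{stops on $I$} if $\E_{\bn^-}(I)\le1<\E_\bn(I)$. In this situation, applying \eqref{eq:window} also to $\bn^-$, we may replace the last factor by $\min(\E_\bn(I),H)$.

There are $O(NH^r)$ admissible tuples of length $r+1$. Integrate against $w_I(\alpha)\dd y\dd\alpha$ and sum over $I$. In this sense, the number of admissible $(p+1)$-tuples in the window with $\E_\bn(I)\le1$ has mean $O(1)$. By Lemma \ref{lem:nonstat} and \eqref{eq:admissible}, the number of admissible $(r+1)$-tuples in the window which stop on $I$ has mean $O(N^{O(\eta)}M^{r-p})$.

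\emph{Step 3: selection.} We use a broad--narrow argument in the style of \cite{BG}. We may assume that $M\ge N^\eta$. Suppose that $X=X(\alpha,y)\ge M$, and put $M'=M/(\log N)^3$. We claim that for some $H$ one can build $H$-admissible $(p+1)$-tuples in the window entry by entry, with at least $M'$ choices at each step.

If no unit interval contains more than $X/(\log N)^2$ of the relevant $a_n$, this is clear with $H=N$ and (A). Otherwise keep only the indices belonging to such a unit interval, and start with $H=N$. Whenever a subinterval of length $HN^{-\eta}$ contains a proportion at least $1/(4p)$ of the remaining indices, pass to it and replace $H$ by $HN^{-\eta}$. This ends after $O(1)$ steps, with $\gg M/(\log N)^2$ indices left. Any $p$ of them exclude at most half of these through (B), which proves the claim.

Fix a cell $I$, and make all choices uniformly at random. Either the final tuple has $\E_\bn(I)\le1$, or its initial segment of length $r+1$ stops on $I$ for some $1\le r\le p$. One of these $p+1$ events has probability $\gg1$. So the window contains $\gg M'^{\,p+1}$ tuples of the first kind in Step 2, or $\gg M'^{\,r+1}$ of the second kind for some $r$. Markov's inequality, summed over the $O(1)$ values of $H$ and $r$, gives \eqref{eq:tail}.
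\end{proof}

\section{Adding one index}\label{sec:ext}

For the rest of the paper $U=N^{1+\eta}$ and $\cN=\Z\cap(N^{1-\eta},N]$. A tuple of \emph{type} $(s,t)$ consists of $s$ distinct elements of $\cN$. Its first $t$ entries are assigned to one window and the others to a second window. Accordingly we use \eqref{eq:E} with
\[
\Lambda=\Lambda_\bn=\Bigl\{\bu\in\Z^s:\sum_{i\le t}u_i=\sum_{i>t}u_i=0\Bigr\}.
\]
We only consider the types $(s,\min(s,k))$ with $1\le s\le2k$, and the type $(k+1,k+1)$. For $s\ge2$ the tuple $\bn^-$ has type $(s-1,\min(s-1,k))$. Its lattice has rank at most $2k-3$ and is identified with $\{\bu\in\Lambda_\bn:u_s=0\}$.

\begin{prop}\label{prop:ext}
There is $\delta>0$ such that for all large $N$ one can choose a cell length $\ell=o(1)$ and unions of cells $Z_\bn$ with the following properties. For each of the above types,
\begin{align}
N^{-s}\sum_\bn\meas Z_\bn&\ll N^{-\delta},\label{eq:Z}\\
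N^{-s}\sum_\bn\ell\sum_{I\not\subset Z_{\bn^-}}\min(\E_\bn(I),N)&\ll N^{-\delta}\qquad(s\ge2).\label{eq:ext}
\end{align}
\end{prop}

The essential point is that the set removed in \eqref{eq:ext} does not depend on the last index. For the types $(2k,k)$ and $(k+1,k+1)$ we take $Z_\bn=\emptyset$.

\subsection{Proof in case (i)}
Take $\ell\asymp(UN^\omega)^{-1/2}$ and $\Gamma=N^{C+2\eta}$. Cut $\J$ into intervals $\J'$ of length $\asymp1/\log N$ which are unions of cells. Fix one, with left endpoint $\alpha_0$. If $n\le m$ and $(v_n/v_m)(\alpha_0)\ge N^{-O(1)}$, then $a_m-a_n\ll\log N$, and $v_n/v_m$ varies on $\J'$ by a bounded factor. For a combination of at most $q$ such ratios, Lemma \ref{lem:exp}(b) and \eqref{eq:spacing} give
\begin{equation}\label{eq:lower}
\sup_{\J'}\Bigl|\sum_nz_n\frac{v_n}{v_m}\Bigr|\gg\Gamma^{1-q}\max_n|z_n|\frac{v_n}{v_m}(\alpha_0).
\end{equation}

\emph{The exceptional sets.} Call $m_1>\dots>m_q$ a \emph{block} if $v_{m_i}(\alpha_0)\ge\Gamma^{1-i}v_{m_1}(\alpha_0)$ for all $i$. We put a cell of $\J'$ into $Z_\bn$ if at one of its points
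\begin{equation}\label{eq:block}
\Bigl|\sum_{i\le q}x_iv_{m_i}\Bigr|\le N^{\eta/2}U\Gamma^{-q}v_{m_1}
\end{equation}
for some block formed from entries of $\bn$ and some $\bx\in\Z^q$ with $0<|\bx|\le2U$. Put $\cL(\alpha)\bx=U^{-1}(\Gamma^q\sum_ix_iv_{m_i}/v_{m_1},\,\bx)$. Since $\ell\le\Gamma^{-2k}$, we then have $|\cL(\alpha)\bx|\ll N^{\eta/2}$ on the whole cell.

Let $(\xi_S)_{\#S=j}$ be the Pl\"ucker coordinates of $j$ independent vectors of $\Z^q$. Choose $S$ with $\xi_S\ne0$ and $i=\min S$ as small as possible, and put $S'=S\setminus\{i\}$. One coordinate of the wedge product of the images under $\cL$ is
\[
U^{-j}\Gamma^q\sum_{l\notin S'}\pm\xi_{S'\cup\{l\}}\,v_{m_l}/v_{m_1}.
\]
Only $l\ge i$ contribute, so there are at most $q-i-j+2$ terms, and the coefficient for $l=i$ is a non-zero integer. By \eqref{eq:lower} the supremum on $\J'$ is $\gg(\Gamma/U)^j\ge N^{\eta j}$. Lemma \ref{lem:KM} now gives $\meas Z_\bn\ll N^{-c\eta/2}$, and hence \eqref{eq:Z}.

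\emph{The last index.} Put $\epsilon=2kN^\eta U\ell$. We shall prove that
\begin{equation}\label{eq:inhom}
\meas\{\alpha\in\J\setminus Z_{\bn^-}:\nu_\bn(\alpha)\ge1\}\ll U\Gamma^2\epsilon^{1/(s-1)}.
\end{equation}
By \eqref{eq:omega} we have $\epsilon\le N^{1-4(C+1)k}$, so $\epsilon^{1/(s-1)}\le\epsilon^{1/(2k-1)}\le N^{-2(C+1)-1/k}$. Thus \eqref{eq:inhom} is $O(N^{-1-1/k+O(\eta)})$, and \eqref{eq:ext} follows from Lemma \ref{lem:nonstat}. The proof of \eqref{eq:inhom} is a multi-scale version of the transference argument of Beresnevich and Velani \cite{BV}.

Fix $\J'$, the coefficient $u_s$, and the index $m$ in \eqref{eq:res}. There are $O(U)$ choices of $(u_s,m)$. Let $\Omega$ be the set of pairs $(\alpha,\bu)$ with these data such that $\alpha\in\J'\setminus Z_{\bn^-}$ and $\bu$ is resonant at $\alpha$. Put $g_n=v_n/v_m$, and discard the indices with $n>m$ or $g_n(\alpha_0)\le N^\eta\ell$. Split the remaining entries of $\bn^-$ into consecutive blocks, starting from the largest entry and making each block as long as possible. Let the $l$-th block have $q_l$ elements, the largest being $m^{(l)}$, and put
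\[
M_l=sUg_{m^{(l)}}(\alpha_0),\qquad\mu_l=M_l\Gamma^{-q_l}.
\]
Beyond the last block put $M_l=q_l=0$. Then $M_{l+1}\le\mu_l$.

Let $\Psi_l$ be the sum of the terms $u_ig_{n_i}$ from the first $l$ blocks, plus the fixed term $u_sg_{n_s}$ unless it was discarded. The terms from the blocks $l,l+1,\dots$ have total size at most $M_l$ on $\J'$. Hence for $(\alpha,\bu)\in\Omega$
\begin{equation}\label{eq:partial}
|\Psi_l(\alpha)|\le\epsilon+M_{l+1}.
\end{equation}
If $\Psi_l\ne\tilde\Psi_l$ are two such functions, and the first block in which their coefficients differ is the $l'$-th, then the failure of \eqref{eq:block} gives
\begin{equation}\label{eq:sep}
|\Psi_l(\alpha)-\tilde\Psi_l(\alpha)|>10\mu_{l'}-2M_{l'+1}\ge8\mu_l\qquad(\alpha\in\J'\setminus Z_{\bn^-}).
\end{equation}

Let $b\ge0$ be the number of blocks with $\mu_l\ge\epsilon$. For $1\le l\le b$, attach to each $(\alpha,\bu)\in\Omega$ the pair $(\Psi_l,B)$, where $B$ is the component of $\{\alpha'\in\J':|\Psi_l(\alpha')|\le3\mu_l\}$ containing $\alpha$. It exists by \eqref{eq:partial}, and by \eqref{eq:sep} the point $\alpha$ is private for this pair among the pairs of level $l$. Let $\Sigma_l$ be the total length of the intervals of level $l$. At level $0$ take the single pair $(\Psi_0,\J')$, with $\mu_0=\infty$. Let $\Sigma_{b+1}$ be the measure of the projection of $\Omega$ to $\J'$.

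Write $M_l'=M_l$ for $l\le b$, and $M'_{b+1}=M_{b+1}+\epsilon\ll\epsilon\Gamma^{q_{b+1}}$. Also write $\overline x=\min(x,\Gamma^{1-s})$. We claim that
\begin{equation}\label{eq:step}
\Sigma_{l+1}\ll\bigl(\overline{M'_{l+1}}\big/\overline{\mu_l}\bigr)^{1/(s-1)}\Sigma_l\qquad(0\le l\le b).
\end{equation}
For $l<b$, on an interval of level $l+1$ we have $|\Psi_l|\le3\mu_{l+1}+M_{l+1}\le2M_{l+1}\le3\mu_l$. So it lies in $\{\alpha\in B:|\Psi_l|\le2M'_{l+1}\}$ for a pair $(\Psi_l,B)$ of level $l$. For $l=b$ these sets cover the projection of $\Omega$, by \eqref{eq:partial}. Because of the private points, it is enough to bound their measures.

If $M'_{l+1}\ge\Gamma^{1-s}$, the trivial bound $|B|$ gives \eqref{eq:step}. Otherwise $\Psi_l$ contains $g_m=1$ with a non-zero integer coefficient. (For $l=0$, note that $m\ne n_s$ would force $M_1'\ge1$.) Then $\sup_{\J'}|\Psi_l|\gg\Gamma^{1-s}$ by \eqref{eq:lower}, so $\sup_B|\Psi_l|\gg\overline{\mu_l}$, and Lemma \ref{lem:exp}(a) gives \eqref{eq:step}.

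Since $\overline{M_l}/\overline{\mu_l}\le\Gamma^{q_l}$ and $\sum q_l\le s-1$, multiplying these inequalities yields
\[
\Sigma_{b+1}\ll(\epsilon\Gamma^{2(s-1)})^{1/(s-1)}|\J'|.
\]
Summing over $\J'$, $u_s$ and $m$ proves \eqref{eq:inhom}.\qed

\subsection{Proof in case (ii)}
Here we use longer cells, and sort the stationary points by their degeneracy. Put $r=\max(4,2k-2)$ and define $T$ and $P$ by
\[
T=N^{1+\omega}=P^{2r}.
\]
By \eqref{eq:omega}, $P=N^{1+\delta_0}$ with $\delta_0>0$ independent of $\eta$. For $2\le d\le r$ put
\[
q_d=\sum_{i=0}^{r-2}(d-i)_+,\qquad\theta_d=P^{-(r-1)/q_d},\qquad\rho_d=\theta_d/P.
\]
The $\theta_d$ increase with $d$. Take $\ell\asymp\theta_2=P^{-(r-1)/3}$. We shall need
\begin{equation}\label{eq:numerology}
T\rho_d^{\,d+1}\min(\rho_d,\ell)\gg1\qquad(2\le d\le r).
\end{equation}
With $e_d=1+(r-1)/q_d$, this says that $(d+2)e_d\le2r$ and $(d+1)e_d\le(5r+1)/3$. For $d<r$ we have $(d+1)e_d=d+1+2(r-1)/d\le r+2$, and so $(d+2)e_d\le\frac43(r+2)$. For $d=r$ we have $(r+2)e_r=r+4$ and $(r+1)e_r\le r+3$. These bounds suffice because $r\ge4$.

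For $n,n'\in\cN$ our hypotheses give $0\le a_N-a_n\le O(\eta)\log N$ and $|a_n-a_{n'}|\gg|n-n'|N^{-1-\eta}$. Put
\[
\psi_\bu=\sum_iu_iv_{n_i}/v_N,
\]
so that $\phi_\bu'=\beta v_N\psi_\bu$. Say that $\bu$ is \emph{$(d,\theta)$-flat at $\alpha$} if
\begin{equation}\label{eq:flat}
|\psi_\bu^{(i)}(\alpha)|\le U\theta^{d-i}\qquad(0\le i<d).
\end{equation}
For $|\bu|\le2U$ all derivatives of $\psi_\bu$ are $O(U)$. So by Taylor's theorem \eqref{eq:flat} persists, up to a constant factor, within distance $O(\theta)$ of $\alpha$.

\emph{The exceptional sets.} Call $\bn$ \emph{generic} if the subset sums of the $a_{n_i}$ are $N^{-2\eta}$-separated. Fixing all entries but one shows that only $O(N^{s-\eta})$ tuples are not generic. For these let $Z_\bn=\J$. For generic $\bn$, put $I$ into $Z_\bn$ if some $\bu\in\Lambda_\bn$ with $0<|\bu|\le2U$ is $(d,\theta_d)$-flat at a point of $I^*$, for some $2\le d\le r$.

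As in \cite{Be}, we apply non-divergence to the system of derivatives. On such a cell, $\cL(\alpha)\bu\ll1$ for the injective map
\[
\cL(\alpha)\bu=\bigl(U^{-1}\theta_d^{-(d-i)_+}\psi_\bu^{(i)}(\alpha)\bigr)_{0\le i<s}.
\]
Take $j$ independent vectors of $\Lambda_\bn$, with Pl\"ucker coordinates $\xi_S$. Here $j\le r-1$, so $\sum_{i<j}(d-i)_+\ge jq_d/(r-1)$. Hence the minor from the first $j$ rows is at least $(P/U)^j$ times the absolute value of the Wronskian
\[
\sum_{\#S=j}\xi_S\prod_{\substack{i,i'\in S\\i<i'}}(a_{n_{i'}}-a_{n_i})\prod_{i\in S}\frac{v_{n_i}}{v_N}.
\]
By genericity and Lemma \ref{lem:exp}(b), this absolute value has supremum $\gg N^{-O(\eta)}$ on each subinterval of $\J$ of length $\asymp1/\log N$. Lemma \ref{lem:KM} with $Y=N^{\delta_0/2}$ proves \eqref{eq:Z}.

\emph{The last index.} We may assume that $\bn^-$ is generic. Let $\G$ be the union of the $I^*$ with $I\not\subset Z_{\bn^-}$, assumed non-empty, and put
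\[
\Sigma(\bu)=\sum_{I\not\subset Z_{\bn^-}}\Bigl|\int w_Ie(\phi_\bu)\dd\alpha\Bigr|\qquad(\bu\in\Lambda_\bn,\ 0<|\bu|\le U).
\]

\begin{lem}\label{lem:count}
Let $2\le d\le r$, $\theta_d\le\theta\ll1$ and $1\le V\le U$. The number of $\bu\in\Lambda_\bn$ with $|\bu|\le V$ which are $(d,\theta)$-flat somewhere in $\G$ is $O\bigl(V\theta^{-1}(\theta/\theta_d)^{d(d+1)/2}\bigr)$.
\end{lem}

\begin{proof}
Each such $\bu$ satisfies \eqref{eq:flat}, up to a constant, at one of $O(1/\theta)$ fixed points of $\G$. At that point, divide the range of $(\psi_\bu^{(i)})_{i<d}$ into $O((\theta/\theta_d)^{d(d+1)/2})$ boxes with sides $U\theta_d^{d-i}$. Two vectors with the same box and the same $u_s$ differ by a $(d,\theta_d)$-flat vector of $\Lambda_{\bn^-}$. By the definition of $Z_{\bn^-}$ they coincide.
\end{proof}

\begin{lem}\label{lem:vdc}
Let $0<\rho\le1$. If
\begin{equation}\label{eq:van}
\max_{0\le i\le r+1}\rho^i|\psi_\bu^{(i)}|\gg\frac{U}{T\min(\rho,\ell)}
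\end{equation}
throughout $\G$, then $\Sigma(\bu)\ll\rho\log N$.
\end{lem}

\begin{proof}
Write $\phi=\phi_\bu$, and note that \eqref{eq:van} forces $\rho\gg1/T$. Since $Uv_N\ge N^\eta T$ and $a_N\ll\log N$, Leibniz's rule gives
\begin{equation}\label{eq:van2}
\max_{0\le i\le r+1}\rho^i|\phi^{(i+1)}|\ge N^{\eta/2}/\min(\rho,\ell)\quad\text{on }\G.
\end{equation}
For a cell in the sum let $F=\sup_{I^*}|\phi'|$.

The cells with $F\le N^{\eta/3}/\ell$ are covered by $O(1)$ intervals on which $|\phi'|\le N^{\eta/3}/\ell$ and $|\phi^{(i+1)}|\ge\rho^{-i}N^{\eta/2}/\ell$ for some $i\ge1$. Such an interval has length $O(\rho)$, as one sees by taking an $i$-th difference of $\phi'$. These cells contribute $O(\rho)$.

Next let $F>N^{\eta/3}/\ell$ and $|\phi'|\ge F/2$ on $I^*$. We have $\phi^{(j)}\ll_jN^{O(1)}(\log N)^j$, and $\ell\ll1/N$. So we may approximate $\phi'$ on $I^*$ by a Taylor polynomial of bounded degree, and Markov's inequality for polynomials gives $\phi^{(j+1)}\ll_j\ell^{-j}F$. By repeated integration by parts, these cells contribute $O(1/T)$.

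For each remaining cell, $|\phi'|$ takes on $I^*$ a value which is a power of $2$ in $[1,N^{O(1)}]$. Each value is taken $O(1)$ times, so there are $O(\log N)$ such cells. By \eqref{eq:van2}, $I^*$ splits into $O(1)$ intervals on which $\phi'$ is monotone and $|\phi^{(i+1)}|\ge\rho^{-i-1}$ for a fixed $i$. Van der Corput's lemma \cite[Ch.~VIII, \S1]{St} bounds the integral by $O(\rho)$.
\end{proof}

We divide the vectors $\bu$ into three classes.

\emph{Class 1: $\bu$ is not $(2,\theta_2)$-flat anywhere in $\G$.} Choose $\theta=2^j\theta_2\ll1$, with $j\geq0$, such that $\bu$ is $(2,2\theta)$-flat somewhere in $\G$ but $(2,\theta)$-flat nowhere in $\G$. Put $\rho=(T\theta)^{-1/2}\le\min(\ell,\theta)$. Then $\max(|\psi_\bu|,\rho|\psi_\bu'|)\ge U\theta\rho=U/(T\rho)$ on $\G$. By the two lemmas, this class contributes to $\sum_\bu\Sigma(\bu)$ an amount
\[
\ll\sum_\theta U\theta^2P^{r-1}(T\theta)^{-1/2}\log N\ll\frac UP\log N.
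\]
For the other vectors, let $d\in[2,r]$ be maximal such that $\bu$ is $(d,\theta_d)$-flat somewhere in $\G$.

\emph{Class 2: $d<r$.} At every point of $\G$ there is $i\le d$ with $|\psi_\bu^{(i)}|>U\theta_{d+1}^{d+1-i}\ge U\rho_d^{d+1-i}$. By \eqref{eq:numerology}, condition \eqref{eq:van} holds with $\rho=\rho_d$. The contribution is $\ll U\theta_d^{-1}\rho_d\log N=(U/P)\log N$.

\emph{Class 3: $d=r$.} Let $\Delta=\min_{i<s}|n_s-n_i|$, and consider $V/2<|\bu|\le V$ with $V=2^{-j}U$. At most one difference of two of the $a_{n_i}$ is smaller than $N^{-2\eta}/2$, and it is $\gg\Delta N^{-1-\eta}$. Lemma \ref{lem:exp}(c) gives
\[
\max_{i\le r+1}|\psi_\bu^{(i)}|\gg\sigma V,\qquad\text{where }\sigma=\Delta N^{-1-O(\eta)}\le1.
\]
Put $\rho=\rho_rU/(\sigma V)$. If $\rho\le1$, then \eqref{eq:van} follows from $\rho^{r+1}\sigma V\ge U\rho_r^{r+1}$ and \eqref{eq:numerology}. If $\rho>1$, then $\Sigma(\bu)\le\rho$ trivially. Each $V$ thus contributes $\ll V\theta_r^{-1}\rho\log N=U(\sigma P)^{-1}\log N$.

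Altogether
\[
\ell\sum_{I\not\subset Z_{\bn^-}}\E_\bn(I)=\sum_\bu\Sigma(\bu)\ll N^{-\delta_0+O(\eta)}\,\frac N\Delta .
\]
The average of $N/\Delta$ over $n_s$ is $O(\log N)$, and \eqref{eq:ext} follows.\qed

\section{Variance estimates}\label{sec:var}

Fix $\eta$, and take $\delta\le\eta$, $\ell$ and $Z_\bn$ from Proposition \ref{prop:ext}. Let $\bE_I$ denote expectation when $\alpha$ has density $w_I/\ell$ and $y,y'$ are uniform in $[0,1]$, all independent. Let $\bE=\ell\sum_I\bE_I$, so that under $\bE$ the cell is random too.

For $\bn$ of type $(s,t)$ put $y_i=y$ for $i\le t$ and $y_i=y'$ for $i>t$. For $\chi\in C_c^\infty(\R^s)$ put
\[
\chi_\bn=\sum_{\mathbf m\in\Z^s}\chi\bigl((N(\vartheta_{n_i}-y_i-m_i))_{i\le s}\bigr).
\]
Apply Poisson summation. Integration over $y,y'$ leaves only the frequencies in $\Lambda_\bn$, and those with $|\bu|>U$ are negligible. Hence
\begin{equation}\label{eq:poisson}
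\bE_I\chi_\bn=N^{-s}\Bigl(\int\chi+O\bigl(\E_\bn(I)+N^{-1}\bigr)\Bigr).
\end{equation}

Now fix a non-negative $f\in C_c^\infty(\R^{k-1})$, put $\bar f=\int f$, and let
\[
\chi(\bx)=f(x_1-x_2,\dots,x_{k-1}-x_k)\varphi(x_k).
\]
Then $\int\chi=\bar f$, and $\chi$ is supported in some cube $[-L,L]^k$. Using a single window, we have
\begin{equation}\label{eq:unfold}
R_k(f,\alpha,N)=\int_0^1\sum_{\bn\in\mathcal B_k}\chi_\bn\dd y.
\end{equation}
Let $X'(\alpha,y)=\#\{n\in\cN:\|\vartheta_n-y\|\le L/N\}$ and $M=N^{\delta/(8k)}$. The truncated correlation sum is
\[
\widetilde R(\alpha,N)=\int_0^1F(\alpha,y)\dd y,\qquad F(\alpha,y)=1[X'(\alpha,y)\le M]\sum_{\bn\text{ of type }(k,k)}\chi_\bn.
\]

\begin{prop}\label{prop:var}
We have $\int_{\J_0}(\widetilde R(\alpha,N)-\bar f\,)^2\dd\alpha\ll N^{-\delta/(8k)}$.
\end{prop}

\begin{proof}
Call $\bn$ \emph{sound} on $I$ if each of its non-empty initial segments $\bn'$, including $\bn$ itself, satisfies $I\not\subset Z_{\bn'}$ and $\E_{\bn'}(I)\le N^{-\delta/2}$. Call it \emph{critical} if $\bn^-$ is sound but $\bn$ is not. Every unsound tuple has a critical initial segment. For a critical tuple,
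\[
\min(1+\E_\bn(I),N)\ll1[I\subset Z_\bn]+N^{\delta/2}\min(\E_\bn(I),N).
\]
As $\E_\bn=0$ when $s=1$, Proposition \ref{prop:ext} gives for every type
\begin{equation}\label{eq:critical}
N^{-s}\ell\sum_I\ \sum_{\bn\text{ critical on }I}\min(1+\E_\bn(I),N)\ll N^{-\delta/2}.
\end{equation}
In particular, all but a proportion $O(N^{-\delta/2})$ of the pairs $(\bn,I)$ are sound.

Call $\bn$ \emph{captured} if $\|\vartheta_{n_i}-y_i\|\le L/N$ for all $i$. By \eqref{eq:poisson} for a smooth majorant, this has probability $O(N^{-s}(1+\E_\bn(I)))$ given $I$. If $\bn^-$ is sound, the probability is also $O(N^{1-s})$. So for every type
\begin{equation}\label{eq:captured}
\bE\,\#\{\text{captured sound tuples}\}\ll1,\qquad\bE\,\#\{\text{captured critical tuples}\}\ll N^{-\delta/2}.
\end{equation}

We first bound the second moment from above. Always $F\ll M^k$. If the two windows are disjoint and no critical tuple is captured, then every tuple contributing to $F(\alpha,y)F(\alpha,y')$ is a sound tuple of type $(2k,k)$. By \eqref{eq:poisson} and \eqref{eq:captured},
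\[
\bE\widetilde R^2=\bE\,F(\alpha,y)F(\alpha,y')\le\bE\sum_{\bn\text{ sound}}(\chi\otimes\chi)_\bn+O(M^{2k}N^{-\delta/2})\le\bar f^{\,2}+O(N^{-\delta/4}).
\]

Next we bound the mean from below. Let $F_0$ be the sum of $\chi_\bn$ over the sound tuples of type $(k,k)$. Then $\bE F_0=\bar f+O(N^{-\delta/2})$ by \eqref{eq:poisson} and \eqref{eq:critical}. If $X'>M$, every captured sound tuple of type $(k,k)$ has at least $M-k$ captured extensions of type $(k+1,k+1)$, and each of these is sound or critical. So \eqref{eq:captured} gives $\bE(F_0\,1[X'>M])\ll1/M$. Since $F\ge F_0\,1[X'\le M]$, we obtain $\bE\widetilde R\ge\bar f-O(1/M)$.

Together these bounds give $\bE(\widetilde R-\bar f\,)^2\ll1/M$. The proposition follows because $\sum_Iw_I=1$ on $\J_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\ge0$ be as above. The integrand in \eqref{eq:unfold} is $O(X_N^k)$. It differs from $F(\alpha,y)$ only if $X'(\alpha,y)>M$ or the window contains some $\vartheta_n$ with $n\le N^{1-\eta}$. For each $\alpha$, these $y$ have measure $O(1/M)$. By H\"older's inequality and Proposition \ref{prop:moment},
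\[
R_k(f,\alpha,N)-\widetilde R(\alpha,N)\ll_{\alpha,\varepsilon}N^\varepsilon M^{-1/(k+1)}
\]
for almost every $\alpha\in\J_0$, and this tends to $0$ for small $\varepsilon$.

Let $N_j=j^b$, where $b>8k/\delta$ is a fixed integer. By Proposition \ref{prop:var}, the series $\sum_j(\widetilde R(\alpha,N_j)-\bar f\,)^2$ converges almost everywhere on $\J_0$. Hence $R_k(f,\alpha,N_j)\to\bar f$ almost everywhere. Using countably many smooth majorants and minorants, we find that for almost every $\alpha$ we have $R_k(1_\Pi,\alpha,N_j)\to\operatorname{vol}\Pi$ for all boxes $\Pi$.

We finish with the usual sandwiching argument (compare \cite[Section 7]{TY}). Let $\Pi^-$ and $\Pi^+$ be slightly smaller and slightly larger boxes concentric with $\Pi$. Since $N_{j+1}/N_j\to1$, for large $j$ and $N_j\le N\le N_{j+1}$ we have
\[
N_jR_k(1_{\Pi^-},\alpha,N_j)\le NR_k(1_\Pi,\alpha,N)\le N_{j+1}R_k(1_{\Pi^+},\alpha,N_{j+1}).
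\]
So $R_k(1_\Pi,\alpha,N)\to\operatorname{vol}\Pi$ for all boxes, and the $k$-point correlation is Poissonian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gaps}]
We follow \cite[Appendix A]{KR}. For $n\le N$, let $Y_n$ count the $m\le N$ with $m\ne n$ and $\vartheta_m-\vartheta_n\in[0,x/N]$ mod $1$. By Theorem \ref{thm:powers}, $N^{-1}\sum_n\binom{Y_n}{j}\to x^j/j!$ for $1\le j\le k-1$. The pair correlation shows that only $o(N)$ points coincide with another point, so $G(x,\vartheta,N)=N^{-1}\#\{n:Y_n\ge1\}+o(1)$. By the Bonferroni inequalities, all limit points of $G(x,\vartheta,N)$ lie between the partial sums of $\sum_{j\ge1}(-1)^{j-1}x^j/j!$ with $k-2$ and $k-1$ terms. So does $1-e^{-x}$, and the two sums differ by $x^{k-1}/(k-1)!$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABTY} C. Aistleitner, S. Baker, N. Technau and N. Yesha: \emph{Gap statistics and higher correlations for geometric progressions modulo one}, Math. Ann. 385: 845--861, 2023.

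\bibitem{ACWW} A. Algom, Y. Chang, M. Wu and Y.-L. Wu: \emph{Van der Corput and metric theorems for geometric progressions for self-similar measures}, arXiv:2401.01120.

\bibitem{BQ} Y. Benoist and J.-F. Quint: \emph{Random walks on finite volume homogeneous spaces}, Invent. Math. 187: 37--59, 2012.

\bibitem{Be} V. Beresnevich: \emph{Rational points near manifolds and metric Diophantine approximation}, Ann. of Math. 175: 187--235, 2012.

\bibitem{BV} V. Beresnevich and S. Velani: \emph{An inhomogeneous transference principle and Diophantine approximation}, Proc. Lond. Math. Soc. 101: 821--851, 2010.

\bibitem{BG} J. Bourgain and L. Guth: \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21: 1239--1295, 2011.

\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes: \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147: 93--141, 1998.

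\bibitem{KM} D. Kleinbock and G. Margulis: \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148: 339--360, 1998.

\bibitem{Ko} J. F. Koksma: \emph{Ein mengentheoretischer Satz \"uber die Gleichverteilung modulo Eins}, Compositio Math. 2: 250--258, 1935.

\bibitem{KR} P. Kurlberg and Z. Rudnick: \emph{The distribution of spacings between quadratic residues}, Duke Math. J. 100: 211--242, 1999.

\bibitem{LRT} C. Lutsko, N. Rome and N. Technau: \emph{Poissonian correlations of $\alpha n^d$ mod $1$}, arXiv:2605.06974.

\bibitem{LT} C. Lutsko and N. Technau: \emph{$m$-point correlations of the fractional parts of $\alpha n^\theta$}, Amer. J. Math., to appear.

\bibitem{Na} F. L. Nazarov: \emph{Local estimates for exponential polynomials and their applications to inequalities of the uncertainty principle type}, St. Petersburg Math. J. 5: 663--717, 1994.

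\bibitem{RS} Z. Rudnick and P. Sarnak: \emph{The pair correlation function of fractional parts of polynomials}, Comm. Math. Phys. 194: 61--70, 1998.

\bibitem{RZ} Z. Rudnick and A. Zaharescu: \emph{The distribution of spacings between fractional parts of lacunary sequences}, Forum Math. 14: 691--712, 2002.

\bibitem{Sh} A. Shubin: \emph{Pair correlation of $\alpha n^\theta$ for random $\theta$}, arXiv:2606.03781.

\bibitem{St} E. M. Stein: \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{TY} N. Technau and N. Yesha: \emph{On the correlations of $n^\alpha$ mod $1$}, J. Eur. Math. Soc. 25: 4123--4154, 2023.

\end{thebibliography}
\end{document}
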